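# A SHORT PROOF OF THE ISOPERIMETRIC AND MIXING BOUNDS FOR A RANDOM WALK ON A RANDOM POINT PROCESS

Claude

*Autonomous unpublished manuscript*

Let a particle hop among the points of a random subset of $\mathbb R^d$, $d\ge2$, inside a box of side $L$, at rates $e^{-|x-y|^\alpha}$. For $\alpha<d$, Caputo and Faggionato bounded its isoperimetric profile from below and its mixing time by $CL^2$. We give a short, self-contained proof of these results under the same hypotheses. It combines a planar Peierls estimate with an average over translations, and uses no percolation cluster. We also recover the transition at $\alpha=d$ for the Poisson process.

## 1. Introduction

Let $\xi$ be a locally finite random subset of $\mathbb R^d$, $d\ge2$, with law $\mathcal P$, and fix $\alpha>0$. Two distinct points of $\xi$ are joined by the conductance

$$r_{x,y}=e^{-|x-y|^\alpha},$$

and we put $r_{x,x}=0$. For $\alpha=1$, the associated random walk is a model of variable-range hopping in a disordered solid. Caputo and Faggionato [3] showed that, for $\alpha<d$, the walk restricted to a large box behaves diffusively, although the conductances are not uniformly elliptic. The theorems below are theirs. Our contribution is a simpler proof.

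The argument of [3] starts from the largest cluster of an auxiliary site percolation. It needs the isoperimetric inequality for that cluster [1, 10] and a lower bound on its density in every mesoscopic cube. A case analysis then transfers the inequality from the cluster to $\xi$. Mixing times are obtained from the spectral profile [6], with a second, hybrid isoperimetric profile for one of the models. Shorter proofs of cluster isoperimetry have since been found [2, 13]; see also [5] for the anchored problem and [7, 9, 11] for related random graphs. These results bear on the first ingredient of [3], but leave the transfer to be done.

We work directly with a cut $(U,U^c)$ of the point set. Divide the box into blocks of side about $\ell$, a small power of $L$. Call a block red if all its points lie in $U$, blue if none does, and mixed otherwise. A mixed block contributes at least $L^{-o(1)}$ to the cut. A red and a blue block in the same row force a contribution of order $\ell^{d-1}$ between them, whatever lies in between. Since the two blocks need not be adjacent, we can compare the red set with its translates, and this gives the isoperimetric inequality at once. A single Sobolev inequality then bounds the mixing times of all the models.

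The individual tools have precedents. The length scales, the estimate for mixed blocks and the traps of Section 4.1 come from [3]. The estimate for a row is a dual form of Kesten's bound on disjoint crossings [8, Theorem 11.1], which Mathieu and Remy [10] applied to planar isoperimetry. Two-dimensional slices are also used by Sapozhnikov [15]. Averaging over translations is the method of Coulhon and Saloff-Coste [4]. The route from isoperimetry to mixing through Sobolev and Nash inequalities is classical [12, 14], and it was used with an enlarged dimension in [10]. We prove everything that we use.

### 1.1. Main results

For $L\in\mathbb N$, let $\Lambda_L=[-L/2,L/2]^d$ and $\xi_L=\xi\cap\Lambda_L$. A *$K$-cube* is a set $Kz+[0,K)^d$ with $z\in\mathbb Z^d$. It is *occupied* if it meets $\xi$, and *vacant* otherwise. For bounded $B\subset\mathbb R^d$, put

$$R_B=\sum_{x\in\xi\cap B}\ \sum_{y\in\xi}e^{-|x-y|^\alpha}.$$

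The hypotheses of [3] are the following.

**Assumption (A1).** For each $p<1$ there is a $K$ for which the field of occupied $K$-cubes stochastically dominates Bernoulli site percolation with parameter $p$.

**Assumption (A2).** For each $\theta\in(0,1)$ there is a $C<\infty$ such that, a.s. for all large $L$, every $L^\theta$-cube $B$ meeting $\Lambda_L$ has $R_B\le CL^{\theta d}$.

Three walks on $\xi_L$ are considered. They correspond to the weights

$$w^1_x=1,\qquad w^2_x=\sum_{y\in\xi_L}r_{x,y},\qquad w^3_x=\max\{w^1_x,w^2_x\}.$$

Model $i$ jumps from $x$ to $y$ at rate $r_{x,y}/w^i_x$. Write $W^i(U)=\sum_{x\in U}w_x^i$. The walk is reversible for $\nu^i(x)=w^i_x/W^i(\xi_L)$, and its Dirichlet form is

$$\mathcal E_i(f)=\frac1{2W^i(\xi_L)}\sum_{x,y\in\xi_L}r_{x,y}\,(f(x)-f(y))^2 .$$

For $U\subset\xi_L$, set $U^c=\xi_L\setminus U$ and

$$Q(U)=\sum_{x\in U,\ y\in U^c}r_{x,y}.$$

The isoperimetric profile and the Cheeger constant are

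$$\varphi^i_L(t)=\inf\Big\{\frac{Q(U)}{W^i(U)}:\ 0<\nu^i(U)\le t\Big\},\qquad \Phi^i_L=\varphi^i_L(1/2).$$

**Theorem 1.1.** *Let $d\ge2$ and $\alpha<d$, and let (A1) and (A2) hold. Given $\varepsilon>0$, there is a $\delta>0$ such that, a.s. for all large $L$ and for $i=1,2,3$,*

$$\varphi_L^i(t)\ge\delta\min\Big\{\frac1{L^{\varepsilon}},\frac1{t^{1/d}L}\Big\},\qquad 0<t\le\frac12. \tag{1.1}$$

*Taking $\varepsilon\le1$ gives $\Phi^i_L\ge\delta/L$.*

Let $H^i_t$ be the transition kernel of model $i$. The Poincaré constant and the uniform mixing time are

$$\gamma^i(L)=\sup_{f}\frac{\operatorname{Var}_{\nu^i}(f)}{\mathcal E_i(f)},\qquad \tau^i(L)=\inf\Big\{t>0:\ \max_{x,y}\Big|\frac{H^i_t(x,y)}{\nu^i(y)}-1\Big|\le\frac1e\Big\},$$

where the supremum is over nonconstant $f$.

**Theorem 1.2.** *Under the hypotheses of Theorem 1.1, there is a $C<\infty$ such that, a.s. for all large $L$, both $\gamma^i(L)$ and $\tau^i(L)$ are at most $CL^2$, for $i=1,2,3$.*

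**Theorem 1.3.** *Let $\xi$ be a Poisson process of intensity $\rho>0$ on $\mathbb R^d$, $d\ge2$, and let $i\in\{1,2,3\}$. Each bound below holds a.s. for all large $L$.*

1. *If $\alpha>d$, then $\gamma^i(L)\ge L^{1/\delta}$, for any $\rho,\delta>0$.*
2. *If $\alpha=d$ and $\delta>0$, there is a $\rho_0>0$ such that $\gamma^i(L)\ge L^{1/\delta}$ whenever $\rho\le\rho_0$.*
3. *If $\alpha=d$, there are $C,\rho_1<\infty$, depending only on $d$, such that $\tau^i(L)\le CL^2$ whenever $\rho\ge\rho_1$.*

Sections 2, 3 and 4 contain the proofs of the three theorems, in this order. The Appendix checks (A2) for the Poisson process, which is needed only for Theorem 1.3.

## 2. Isoperimetric inequalities

We write $W=W^3$, and $W(B)=W(\xi_L\cap B)$ for $B\subset\mathbb R^d$. Note that $W^i\le W$ for every $i$, and that $W(B)\le R_B$.

### 2.1. Cells and blocks

By (A1), we may fix $K$ so that

$$\mathcal P(\,j\text{ given distinct $K$-cubes are all vacant}\,)\le2^{-40j},\qquad j\ge1. \tag{2.1}$$

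This is our only use of (A1). Fix $\theta\in(0,1)$ and put

$$\ell=\lceil L^\theta\rceil,\qquad m=\lceil(d\log L)^{1/d}\rceil .$$

In this section, $c$ and $C$ denote positive constants depending only on $d$, $\alpha$, $K$ and the constant in (A2).

The $K$-cubes contained in $\Lambda_L$ are called *cells*. They form an array of side $n\le L/K$, which fills $\Lambda_L$ up to a margin of width less than $K$. Split $\{1,\dots,n\}$ into $N$ intervals with lengths between $\ell$ and $2\ell$. Taking products, and attaching the margin to the outermost pieces, we partition $\Lambda_L$ into $N^d$ rectangular *blocks*.

A block has sides at most $4K\ell$, so it is covered by boundedly many $L^\theta$-cubes. Hence, by (A2), a.s. for all large $L$,

$$W(V)\le C\ell^d\quad\text{for every block }V,\qquad\text{and so}\qquad W(\xi_L)\le CL^d. \tag{2.2}$$

Fixing all but two coordinates of the array of cells gives a *slice*, which we draw as an $n\times n$ board. A *wall* is a side shared by two squares of the board. It is *good* if both of the corresponding cells are occupied. A *fence* is a self-avoiding path made of walls.

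**Lemma 2.1.** *A.s. for all large $L$:*

(a) *every $m\times\dots\times m$ array of cells contains an occupied cell;*

(b) *in every slice, every fence of $\ell$ walls contains at least $\ell/2$ good walls.*

*Proof.* By (2.1), part (a) fails with probability at most $n^d2^{-40d\log L}$.

A fence of $\ell$ walls borders at most $2\ell$ cells, and a cell has at most four walls in the slice. If the fence violates (b), at least $\ell/8$ of these cells are vacant. This has probability at most $2^{2\ell}2^{-5\ell}$. There are at most $CL^d4^\ell$ such fences in all slices together, so (b) fails with probability at most $CL^d2^{-\ell}$.

Both bounds are summable in $L$, and the Borel–Cantelli lemma applies. □

From now on, $L$ is large and (2.2), (a) and (b) hold. The rest of the section is deterministic.

### 2.2. Two lower bounds on a cut

Fix $U\subset\xi_L$ and write $Q=Q(U)$. For $B\subset\Lambda_L$, let $Q_B$ be the part of the sum $Q$ in which both points lie in $B$.

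Since $m\le\ell$, every block contains a point of $\xi$, by (a). A block is *red* if all its points of $\xi$ are in $U$, *blue* if they are all in $U^c$, and *mixed* otherwise. Put

$$\eta=\exp\big\{-(4\sqrt d\,K)^\alpha(d\log L)^{\alpha/d}\big\}. \tag{2.3}$$

**Lemma 2.2.** *Every mixed block $V$ satisfies $Q_V\ge\eta$.*

*Proof.* By (a), each location in $V$ is within distance $h=\sqrt d\,(m+1)K$ of a point of $\xi\cap V$. Choose $x\in U\cap V$ and $y\in U^c\cap V$ with $|x-y|$ minimal. Let $z\in\xi\cap V$ be within distance $h$ of their midpoint.

The point $z$ is within distance $|x-y|/2+h$ of both $x$ and $y$, and it is on the opposite side of the cut from one of them. By minimality, $|x-y|\le|x-y|/2+h$. Thus $|x-y|\le2h\le4\sqrt d\,K(d\log L)^{1/d}$, and $r_{x,y}\ge\eta$. □

A *row* is a line of $N$ blocks parallel to a coordinate axis. The *tube* joining two blocks of a row is the union of these blocks and all the blocks between them.

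**Lemma 2.3.** *If a tube $T$ joins a red block $V$ to a blue block $V'$, then $Q_T\ge c\ell^{d-1}$.*

*Proof.* Say the row is parallel to the first axis. The slices parallel to the first two axes divide the cells of $T$ into at least $\ell^{d-2}$ disjoint rectangles, each of height at least $\ell$. Fix one of them, drawn with $V$ on the left.

Paint a cell of the rectangle red if it lies in $V$ or contains a point of $U$, and blue otherwise. The first column is then red and the last column is blue. Moreover, an occupied red cell contains a point of $U$, and an occupied blue cell contains a point of $U^c$.

Consider the graph formed by the walls that separate a red cell of the rectangle from a blue one. Its vertices in the interior have even degree, and it does not touch the left or right side. It has an odd number of odd-degree vertices on the bottom side, because the bottom line of cells starts red and ends blue. Each component of a finite graph has an even number of odd-degree vertices. So some component joins the bottom to the top, and therefore contains a fence of $\ell$ walls.

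By (b), at least $\ell/2$ of these walls are good. Each good one gives a pair $x\in U$, $y\in U^c$ in its two cells, with $|x-y|\le2\sqrt d\,K$. Different walls give different pairs. Summing over the rectangles,

$$Q_T\ge\tfrac12\,e^{-(2\sqrt d K)^\alpha}\,\ell^{d-1}.\qquad\square$$

### 2.3. Proof of Theorem 1.1

The next statement uses only (2.2) and the conclusions of Lemmas 2.2 and 2.3.

**Proposition 2.4.** *If $U\subset\xi_L$ and $0\le s\le\min\{W(U),W(U^c)\}$, then*

$$Q(U)\ge c\min\{\eta\ell^{-d}s,\ s^{1-1/d}\}. \tag{2.4}$$

*Proof.* Exchanging $U$ and $U^c$ if necessary, assume that there are no more red blocks than blue ones. Label the blocks by $\{0,\dots,N-1\}^d$ in the natural order, and add labels modulo $N$. Let $A$ be the set of red blocks and $M$ the number of mixed blocks. Then $|A|\le N^d/2$, and $M\le Q/\eta$ by Lemma 2.2. We claim that

$$|A|\le C\big(M+\ell^{1-d}|A|^{1/d}Q\big). \tag{2.5}$$

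We may assume $A\ne\varnothing$. Put $k=\lceil(2|A|)^{1/d}\rceil$, so that $k\le N$ and $k\le4|A|^{1/d}$. Define

$$D(v)=\#\{a\in A:\ a+v\notin A\}.$$

For each $a$, the $k^d\ge2|A|$ blocks $a+v$ with $v\in\{0,\dots,k-1\}^d$ are distinct, so at least half of them lie outside $A$. Averaging over $v$, we find

$$D(v)\ge|A|/2\qquad\text{for some }v\in\{0,\dots,k-1\}^d. \tag{2.6}$$

Next, consider a translation $ue_j$ along the $j$th axis, with $0\le u<k$. There are at most $M$ blocks $a\in A$ for which $a+ue_j$ is mixed. If $a\in A$ and $a+ue_j$ is blue, let $T_a$ be the tube joining these two blocks in $\Lambda_L$.

In each row, the addition wraps around for at most $u$ values of $a$. All the other tubes consist of $u+1$ consecutive blocks. Hence any block lies in at most $2u+1\le2k$ of the tubes $T_a$, and $\sum_aQ_{T_a}\le2kQ$. By Lemma 2.3, the number of tubes is at most $Ck\ell^{1-d}Q$. Therefore

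$$D(ue_j)\le M+Ck\ell^{1-d}Q. \tag{2.7}$$

Finally, $D(v+v')\le D(v)+D(v')$, since a block that leaves $A$ in two steps must leave it in one of them. Writing the vector in (2.6) as $\sum_jv_je_j$ and applying (2.7) to each term proves (2.5).

Now let $\sigma=\ell^d(|A|+M)$. By (2.5) and $M\le Q/\eta$,

$$\sigma\le C\big(\eta^{-1}\ell^d+\sigma^{1/d}\big)Q,$$

and hence $Q\ge c\min\{\eta\ell^{-d}\sigma,\sigma^{1-1/d}\}$. The set $U$ is covered by the red and mixed blocks, so $s\le W(U)\le C\sigma$ by (2.2). This gives (2.4). □

*Proof of Theorem 1.1.* It is enough to treat $\varepsilon\le1$. Take $\theta=\varepsilon/(2d)$. Since $\alpha<d$, we have $\eta=L^{-o(1)}$, so $\eta\ell^{-d}\ge L^{-\varepsilon}$ for large $L$.

Suppose $0<\nu^i(U)\le t\le1/2$, and put $s=W^i(U)$. Then $s\le W(U)$ and $s\le W^i(U^c)\le W(U^c)$. Proposition 2.4 gives

$$\frac{Q(U)}{W^i(U)}\ge c\min\{L^{-\varepsilon},s^{-1/d}\}.$$

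By (2.2), $s\le tW(\xi_L)\le CtL^d$, and (1.1) follows. □

## 3. Upper bounds on mixing times

The three models have the same conductances, and model 3 has the largest weights. A Sobolev inequality survives a decrease of the weights, so the isoperimetry of model 3 controls all three walks.

**Proposition 3.1.** *Suppose that $\xi_L$ has at least two points and that, for some $\kappa>0$,*

$$\frac{Q(U)}{W(U)}\ge\kappa\,\nu^3(U)^{-1/(2d)}\qquad\text{whenever }0<\nu^3(U)\le\tfrac12. \tag{3.1}$$

*Then $\gamma^i(L)\le36\kappa^{-2}$ and $\tau^i(L)\le144d\kappa^{-2}$ for $i=1,2,3$.*

*Proof.* Put $p=2d/(2d-1)$ and $q=2d/(d-1)$. Then $q>2$ and $q/p=1+q/2\le3$.

*Step 1: a Sobolev inequality for model 3.* In this step, norms refer to $\nu^3$. Let $\pi(x,y)=r_{x,y}/W(\xi_L)$, so that $\sum_y\pi(x,y)\le\nu^3(x)$. Let $g\ge0$ satisfy $\nu^3(g>0)\le1/2$. Minkowski's inequality, followed by (3.1) for the level sets of $g$, gives

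$$\kappa\|g\|_p\le\kappa\int_0^\infty\nu^3(g>t)^{1/p}\,dt\le\sum_{x,y}\pi(x,y)\,(g(x)-g(y))_+ .$$

Apply this to $g^{1+q/2}$, and use the mean value theorem and the Cauchy–Schwarz inequality:

$$\kappa\|g\|_q^{1+q/2}\le3\sum_{x,y}\pi(x,y)\,g(x)^{q/2}(g(x)-g(y))_+\le3\|g\|_q^{q/2}\,\mathcal E_3(g)^{1/2}.$$

Thus $\|g\|_q^2\le9\kappa^{-2}\mathcal E_3(g)$.

Given any $f$, let $a$ be a $\nu^3$-median of $f$, and apply the last bound to $(f-a)_+$ and $(f-a)_-$. Their Dirichlet forms add up to at most $\mathcal E_3(f)$. Their supports are disjoint and $q\ge2$, so

$$\|f-a\|_q^2\le\|(f-a)_+\|_q^2+\|(f-a)_-\|_q^2\le9\kappa^{-2}\mathcal E_3(f).$$

*Step 2: change of weights.* Let $\lambda=W(\xi_L)/W^i(\xi_L)\ge1$. Then $\nu^i\le\lambda\nu^3$ and $\mathcal E_i=\lambda\mathcal E_3$. Since $\lambda^{2/q}\le\lambda$,

$$\|f-\nu^i(f)\|^2_{L^q(\nu^i)}\le4\|f-a\|^2_{L^q(\nu^i)}\le4\lambda^{2/q}\|f-a\|^2_{L^q(\nu^3)}\le36\kappa^{-2}\mathcal E_i(f). \tag{3.2}$$

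The left side dominates $\operatorname{Var}_{\nu^i}(f)$, which proves the bound on $\gamma^i(L)$.

*Step 3: Nash's argument.* Now norms refer to $\nu^i$. Put $v^x_t=H^i_t(x,\cdot)/\nu^i(\cdot)-1$ and $J(t)=\|v^x_t\|_2^2$. The function $v^x_t$ has mean zero and $\|v^x_t\|_1\le2$. By reversibility, $J'=-2\mathcal E_i(v^x_t)$. Hölder's inequality and (3.2) yield

$$J^{1+1/d}\le\|v^x_t\|_1^{2/d}\,\|v^x_t\|_q^2\le72\kappa^{-2}\mathcal E_i(v^x_t)=-36\kappa^{-2}J'.$$

Hence $(J^{-1/d})'\ge\kappa^2/(36d)$, and $J(t)\le(36d/(\kappa^2t))^d$. At $t=72d\kappa^{-2}$, reversibility and the Cauchy–Schwarz inequality give, for all $x,y$,

$$\Big|\frac{H^i_{2t}(x,y)}{\nu^i(y)}-1\Big|=|\nu^i(v^x_tv^y_t)|\le2^{-d}<\frac1e .\qquad\square$$

*Proof of Theorem 1.2.* Use (1.1) with $i=3$ and $\varepsilon=1/4$. Let $t=\nu^3(U)\in(0,1/2]$. Since $w^3\ge1$, (2.2) shows that $t\ge1/W(\xi_L)\ge L^{-3d/2}$ for large $L$. Consequently,

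$$L^{-1}t^{-1/(2d)}\le\min\{L^{-1/4},\,L^{-1}t^{-1/d}\}.$$

So (3.1) holds with $\kappa=\delta/L$, and Proposition 3.1 gives

$$\max\{\gamma^i(L),\tau^i(L)\}\le144d\,\delta^{-2}L^2.\qquad\square \tag{3.3}$$

## 4. Proof of Theorem 1.3

### 4.1. Case $\alpha>d$, and case $\alpha=d$ at low intensity

Put $s=(\rho^{-1}\log L)^{1/d}$, and take $L$ so large that $s\ge3$. Call a cube of side $s$ a *trap* if it contains exactly two points of $\xi$, both in the concentric unit cube. This event has probability $\frac12\rho^2e^{-\rho s^d}=\rho^2/(2L)$.

Each half of $\Lambda_L$ contains at least $cL^d/\log L$ disjoint cubes of side $s$, where constants may now depend on $\rho$. The probability that none of them is a trap is at most $\exp(-cL^{d-1}/\log L)$, which is summable. Thus, a.s. for all large $L$, there are two disjoint traps in $\Lambda_L$.

Let $U$ consist of the two points in one trap. Both $U$ and $U^c$ contain a pair of points at distance at most $\sqrt d$. So $W^i(U)\ge c$ and $W^i(U^c)\ge c$ for every $i$. Also, $U$ is at distance at least $s/3$ from $U^c$, and $\#\xi_L\le CL^d$ by Proposition A.1. Testing with the indicator of $U$ gives

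$$\gamma^i(L)\ge\frac{W^i(U)W^i(U^c)}{W^i(\xi_L)\,Q(U)}\ge\frac{c}{Q(U)}\ge cL^{-d}\exp\big\{3^{-\alpha}(\rho^{-1}\log L)^{\alpha/d}\big\}.$$

For $\alpha>d$, this exceeds every power of $L$, which proves part 1. For $\alpha=d$, it proves part 2 with $\rho_0=3^{-d}/(d+1+1/\delta)$.

### 4.2. Case $\alpha=d$ at high intensity

Choose $K=K(d)$ so that $d(4\sqrt d\,K)^d=1/10$. Then (2.3) reads $\eta=L^{-1/10}$. To obtain constants independent of $\rho$, we keep track of the number of points in a cell.

Put $b=\rho K^d/2$, and now call a $K$-cube occupied if it contains at least $b$ points. By Chebyshev's inequality, a cube is vacant with probability at most $2/b$. So (2.1) holds for $\rho\ge\rho_1:=2^{42}K^{-d}$. Take $\theta=1/(8d)$. Lemmas 2.1 and 2.2 hold with the same proofs.

In the proof of Lemma 2.3, paint a cell red if it lies in $V$ or contains at least $b/2$ points of $U$. An occupied red cell then has at least $b/2$ points of $U$, and an occupied blue cell has at least $b/2$ points of $U^c$. Each good wall therefore gives at least $b^2/4$ pairs. Together with Proposition A.1, this yields

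$$W(V)\le Cb^2\ell^d\quad\text{for every block }V,\qquad Q_T\ge cb^2\ell^{d-1}\quad\text{for every tube as in Lemma 2.3},$$

where $c$ and $C$ depend only on $d$.

Proposition 2.4 thus holds with $Q/b^2$, $W/b^2$ and $\eta/b^2$ in place of $Q$, $W$ and $\eta$. For large $L$ we have $\eta b^{-2}\ell^{-d}\ge L^{-1/4}$. If $0<\nu^3(U)\le t\le1/2$, we take $s=W(U)/b^2\le CtL^d$ and obtain

$$\frac{Q(U)}{W(U)}\ge c\min\{L^{-1/4},\,t^{-1/d}L^{-1}\}.$$

This is (1.1) for $i=3$ and $\varepsilon=1/4$, with $\delta$ depending only on $d$. The bound $W(\xi_L)\le L^{3d/2}$ also holds for large $L$. So the proof of (3.3) applies, and part 3 follows. □

## Appendix: Assumption (A2) for the Poisson process

**Proposition A.1.** *The Poisson process of intensity $\rho$ satisfies (A2) for every $\alpha>0$, with constant $C(d,\alpha)(\rho+\rho^2)$.*

*Proof.* For $u\in\mathbb Z^d$, let $n_u$ be the number of points in $u+[0,1)^d$. Let $a_u$ be the supremum of $e^{-|x-y|^\alpha}$ over $x\in[0,1)^d$ and $y\in u+[0,1)^d$. Then $S=\sum_ua_u<\infty$.

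Given an $L^\theta$-cube $B$, let $F$ be the set of $u$ whose unit cube meets $B$. We have $L^{\theta d}\le|F|\le3^dL^{\theta d}$. Since $2n_un_v\le n_u^2+n_v^2$,

$$R_B\le\sum_{u\in F}\sum_{v}a_{v-u}n_un_v\le X:=\sum_v\beta_vn_v^2,\qquad \beta_v=\frac12\Big(S\,\mathbf 1_F(v)+\sum_{u\in F}a_{v-u}\Big).$$

Here $0\le\beta_v\le S$ and $\sum_v\beta_v=S|F|$. In particular, $\mathbb EX=S|F|(\rho+\rho^2)$.

The variables $n_v^2$ are i.i.d. and have moments of all orders. In the expansion of $\mathbb E(X-\mathbb EX)^{2k}$, a term vanishes unless each index occurs at least twice. The remaining terms have at most $k$ distinct indices, and summing over one index contributes $O(|F|)$. So this moment is $O(|F|^k)$, and Markov's inequality gives

$$\mathcal P(R_B>2\,\mathbb EX)=O(L^{-\theta dk}).$$

Choose $k$ with $\theta dk\ge d+2$. A union bound over the $O(L^d)$ cubes meeting $\Lambda_L$ and the Borel–Cantelli lemma give (A2), with constant $2\cdot3^dS(\rho+\rho^2)$. □
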